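# Short proofs of the limit theorems for conditional neighborhood dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Song stated two main theorems for conditionally neighborhood dependent variables: a conditional Berry–Esseen bound and a stable Donsker theorem. We derive both from one conditional-expectation identity. The Berry–Esseen bound takes under a page, has explicit constants, and loses its logarithmic factor. The Donsker theorem is proved by chaining along monotone brackets, which needs neither Bernstein's inequality nor adaptive truncation. Read literally, both original statements are false. We prove corrected statements and give a counterexample for each defect.

## 1. Statements

Each vertex $i\in[n]$ has a neighborhood $\nu(i)\subset[n]\setminus\{i\}$. Put $\nu(A)=\bigcup_{i\in A}\nu(i)\setminus A$. The system is undirected until Section 6, which treats directed systems.

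Write $i\sim j$ if $j=i$ or $j\in\nu(i)$. Call $A,B$ *separated* if no $i\in A$ and $j\in B$ satisfy $i\sim j$. With $d_{mx}$ and $d_{av}$ the maximum and average degrees, put
$$D=\max_i\#\{j:j\sim i\}=1+d_{mx},\qquad m=\#\{(i,j):i\sim j\}=n(1+d_{av}).$$

Let $\mathcal M_i$ be σ-fields containing a fixed σ-field $\mathcal G$, and put $\mathcal M_A=\mathcal G\vee\bigvee_{i\in A}\mathcal M_i$. Variables $(Y_i)$ are *conditionally neighborhood dependent* (CND) if, for separated $A,B$, the fields $\sigma(Y_A)\vee\mathcal M_A$ and $\sigma(Y_B)\vee\mathcal M_B$ are conditionally independent given $\mathcal M_{\nu(A)}$. The objects $\nu,\mathcal M_i,Y_i$ may depend on $n$.

Write $E_A=E[\,\cdot\mid\mathcal M_{\nu(A)}]$ and $E_{\mathcal G}=E[\,\cdot\mid\mathcal G]$. For real variables $(X_i)$ define
$$S=\sum_iX_i,\quad \sigma^2=E_{\mathcal G}S^2,\quad R=\sum_{i\sim j}\big(E_{\{i,j\}}X_iX_j-E_{\mathcal G}X_iX_j\big),\quad r=(E_{\mathcal G}R^2)^{1/2}.$$
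Sums over $i\sim j$ run over ordered pairs.

**Theorem 1.** *Let $(X_i)$ be CND with $E_iX_i=0$, and put $\mu_p^p=\max_iE_{\mathcal G}|X_i/\sigma|^p$. Almost surely on $\{0<\sigma<\infty,\ \mu_4<\infty\}$,*
$$\sup_t\big|P(S/\sigma\le t\mid\mathcal G)-\Phi(t)\big|\le\sqrt{mD\mu_3^3}+4\sqrt{mD^2\mu_4^4}+2r/\sigma^2 .$$

Now let $(Y_i)$ be real and CND, and let $\pi_i$ be a regular conditional law of $Y_i$ given $\mathcal M_{\nu(i)}$. Put
$$\mathbb G_nf=\frac1{\sqrt n}\sum_i\big(f(Y_i)-\pi_if\big),\qquad Q_n=\frac1n\sum_i\pi_i,\qquad \bar\rho_n(f)^2=EQ_nf^2 .$$
Let $R(f)$ and $r(f)$ denote $R$ and $r$ for the summands $X_i=n^{-1/2}(f(Y_i)-\pi_if)$.

Let $\mathcal H$ be a class of measurable functions with measurable envelope $H$. Given events $\Omega_n$, define $\|f\|_n=\sup_{\Omega_n}(Q_nf^2)^{1/2}$. Let $N_n(\varepsilon)$ be the least number of nonrandom brackets $[l,u]$ with $\|u-l\|_n\le\varepsilon$ that cover $\mathcal H$, and put
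$$J_n(\delta)=\int_0^\delta\sqrt{1+\log N_n(\varepsilon)}\,d\varepsilon .$$

**Theorem 2.** *Suppose that $c=\sup_{n,i}EH(Y_i)^4<\infty$ and that the following hold.*

*(a) $\sup_nD<\infty$. For every $\eta>0$ there are events $\Omega_n$ with $\limsup_nP(\Omega_n^c)\le\eta$ and $\lim_{\delta\downarrow0}\limsup_nJ_n(\delta)=0$.*

*(b) $E_{\mathcal G}[\mathbb G_nh\,\mathbb G_ng]\to K(h,g)$ in probability for all $h,g\in\mathcal H$.*

*(c) $r(h+g)\to0$ in probability for all $h,g\in\mathcal H$.*

*(d) On $\mathcal H-\mathcal H$ the limit $\rho=\lim_n\bar\rho_n$ exists, and $\rho(f_n)\to0$ implies $\bar\rho_n(f_n)\to0$.*

*Then $\mathbb G_n$ converges $\mathcal G$-stably in $\ell^\infty(\mathcal H)$ to a $\mathcal G$-measurable kernel $\mathcal K$. That is, for $F\in\mathcal G$ and bounded continuous $\psi$,*
$$E^*[1_F\,\psi(\mathbb G_n)]\to E\Big[1_F\int\psi\,d\mathcal K\Big].$$
*The kernel is centered Gaussian with covariance $K$. It is carried by the space $U_\rho$ of uniformly $\rho$-continuous functions on $\mathcal H$.*

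*If the $\mathcal M_i$ in each row are independent, then $\|\cdot\|_n$ may be replaced by $\bar\rho_n$ in (a).*

## 2. Earlier work and what is new

### The original statements

Theorems 1 and 2 correspond to Theorems 3.1 and 3.4 of Lee and Song [LS], in the numbering of the arXiv version.

With $a=nd_{mx}d_{av}\mu_3^3\le1$, their Berry–Esseen bound is
$$C\Big(\sqrt a+\log(1/a)\sqrt{nd_{mx}^2d_{av}\mu_4^4+r^2/\sigma^4}\Big).$$
If $d_{av}\ge1$, then $D\le2d_{mx}$ and $m\le2nd_{av}$. Theorem 1 then gives this bound with $C=12$ and with $1$ in place of the logarithm. This implies the printed bound, which is trivial for $a>1/e$. Any positive lower bound on $d_{av}$ works, with a different $C$. The printed bound can fail when $d_{av}\to0$ (Example 1) and for directed systems (Example 2).

Theorem 2 has the same conclusion as their Donsker theorem. It keeps their moment condition, their (b), and their (d), read on differences so that $\rho$ is a semimetric. It makes three corrections.

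- They measure brackets by $\bar\rho_n$. This fails even for the empirical distribution function (Example 3).
- They impose (c), with an extra logarithm, only on single functions. This does not give joint normality (Example 4).
- They require the entropy integral only to be bounded in $n$. This fails even for independent observations (Example 5).

Their seminorm $\bar\rho_n$ does suffice when the $\mathcal M_i$ are independent, as for dependency graphs and their functional local dependence model. It also suffices when $Q_n\le L_n\,EQ_n$ with $L_n=O_P(1)$: take $\Omega_n=\{L_n\le L\}$. Bounded degree is already part of their entropy condition, as they note. I do not treat their variants that condition on high-degree vertices.

They also take $\mathcal M_\emptyset$ to be trivial rather than $\mathcal G$. For undirected systems this is immaterial. If $\nu(A)=\emptyset$ for a nonempty proper subset $A$, their definition makes $\mathcal G$ independent of itself. The set $A=[n]$ matters only for $n\le2$, where our bound is at least $1$.

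### The proofs

I know of no proof of these theorems besides the arguments in [LS], which is still the reference in recent applications [WWZ]. Sharper rates are known under the stronger assumption of local independence [CSZ, Jn].

For the Berry–Esseen bound, [LS] use a factorization lemma, a differential equation for the characteristic function, and Esseen's inequality. They explain that Stein's method does not seem to extend, because the conditioning field varies with the index set.

We show that the basic argument for dependency graphs [S; P, Theorem 2.4] does extend. The step that permits this is to center only one factor of each covariance, so that two conditioning fields never have to be compared. Conditional centering was combined with Stein's identity for lattice fields in [CJ].

For the Donsker theorem, [LS] use a Bernstein-type inequality and the adaptive truncation of Bass [Ba] and Ossiander [O]. Adaptive truncation is also the standard method for independent data [VW, GL]. It needs a threshold at every scale, a stopping rule, and a four-part decomposition of each function.

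**The main simplification is to chain separately along lower and upper brackets.** Every increment then has one sign, and the only tail we need is sub-Gaussian without any boundedness assumption. The thresholds and the stopping rule disappear, and one cutoff remains at the coarsest scale. I have not seen this argument elsewhere.

The one-sided tail bound itself is classical (see [M]). The use of coloring with Hölder's inequality follows Janson [J], and conditional bracket widths appear in Nishiyama's work on martingales [N].

No result of [LS] is used. Beyond elementary probability we quote two textbook facts.

**Fact A** [CGS, Lemma 2.4]. Let $Z$ be standard normal and let $g:\mathbb R\to[0,1]$ be Lipschitz. The equation $f'(x)-xf(x)=g(x)-Eg(Z)$ has a bounded solution with $\|f'\|_\infty\le2$ and $\|f''\|_\infty\le2\|g'\|_\infty$.

**Fact B** [VW, Theorems 1.5.4 and 1.5.7, Addendum 1.5.8]. Suppose that $(\mathcal H,\rho)$ is totally bounded and the finite-dimensional laws of $\mathbb G_n$ converge. Suppose also that, for every $\delta_n\downarrow0$,
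$$\sup_{\rho(h-g)<\delta_n}|\mathbb G_n(h-g)|\to0\quad\text{in outer probability.}\tag{E}$$
Then $\mathbb G_n$ converges weakly in $\ell^\infty(\mathcal H)$ to a Borel law on $U_\rho$. Conversely, such convergence implies (E).

## 3. The Berry–Esseen bound

Put $\mathcal L_A=\sigma(Y_A)\vee\mathcal M_{A\cup\nu(A)}$. Let $A,B$ be separated, let $U$ be $\mathcal L_A$-measurable, and let $V$ be $\mathcal L_B$-measurable. If both are nonnegative or both are square integrable, then
$$E_{\mathcal G}[UV]=E_{\mathcal G}[(E_AU)V].\tag{1}$$
To see this, apply the definition of CND to $A$ and $B'=[n]\setminus(A\cup\nu(A))$, and adjoin the conditioning field to both sides. Since $B\subset B'$ and $\nu(B)\subset B'\cup\nu(A)$, the fields $\mathcal L_A$ and $\mathcal L_B$ are conditionally independent given $\mathcal M_{\nu(A)}$.

Identity (1) is our only use of CND.

**Lemma 3.** *Let $X_i\in L^4$ be $\mathcal L_i$-measurable with $E_iX_i=0$. Put*
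$$S_i=\sum_{j\sim i}X_j,\qquad \alpha=\sum_iE_{\mathcal G}|X_i|S_i^2,\qquad \beta=D^2\sum_{i\sim j}E_{\mathcal G}X_i^2X_j^2 .$$
*For bounded $f:\mathbb R\to\mathbb C$ with bounded Lipschitz derivative,*
$$\big|E_{\mathcal G}[\sigma^2f'(S)-Sf(S)]\big|\le\tfrac12\alpha\|f''\|_\infty+(r+2\sqrt\beta)\|f'\|_\infty .$$

*Proof.* Let $T=\sum_iX_iS_i$. By (1), both $X_i(S-S_i)$ and $X_if(S-S_i)$ have mean zero given $\mathcal G$. The first fact gives $E_{\mathcal G}T=\sigma^2$. The second, with Taylor's formula, gives
$$\big|E_{\mathcal G}[Sf(S)-Tf'(S)]\big|=\Big|\sum_iE_{\mathcal G}X_i\big[f(S)-f(S-S_i)-S_if'(S)\big]\Big|\le\tfrac12\alpha\|f''\|_\infty .$$
It remains to show that $v=(E_{\mathcal G}V^2)^{1/2}\le r+2\sqrt\beta$, where $V=T-\sigma^2$.

For a pair $e=(i,j)$ with $i\sim j$, put $U_e=X_iX_j-E_{\mathcal G}X_iX_j$. Then $V=\sum_eU_e$ and $R=\sum_eE_eU_e$, so
$$v^2=E_{\mathcal G}[RV]+\sum_{e,e'}E_{\mathcal G}\big[(U_e-E_eU_e)\,U_{e'}\big].$$
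By (1), the terms with $e,e'$ separated vanish. Every other term is at most $\frac12E_{\mathcal G}(U_e^2+U_{e'}^2)$. For each $e$, at most $4D^2$ pairs $e'$ are not separated from it, since one of the two entries of $e'$ must lie in a set of size at most $2D$.

Hence $v^2\le rv+4\beta$, which gives $v\le r+2\sqrt\beta$. ∎

**Proof of Theorem 1.** Take $Y=X$. Multiply every $X_i$ by $1_F/\sigma$, where $F=\{0<\sigma<\infty,\ \mu_4\le k\}\in\mathcal G$ and $k$ is an arbitrary integer. Lemma 3 applies to the new variables. On $F$ they have $\sigma=1$, $\alpha\le mD\mu_3^3$ and $\beta\le mD^2\mu_4^4$, by Hölder's inequality.

Let $g_t$ equal $1$ on $(-\infty,t]$, equal $0$ on $[t+\varepsilon,\infty)$, and be linear in between. Fact A and Lemma 3 give, on $F$,
$$|E_{\mathcal G}g_t(S)-Eg_t(Z)|\le\alpha/\varepsilon+2r+4\sqrt\beta .$$
Off one null set, this holds for all rational $t$ and all rational $\varepsilon>0$.

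We have $g_{t-\varepsilon}\le1_{(-\infty,t]}\le g_t$. Both $Eg_{t-\varepsilon}(Z)$ and $Eg_t(Z)$ are within $\varepsilon/(2\sqrt{2\pi})\le\varepsilon/4$ of $\Phi(t)$. Therefore
$$\sup_t|P(S\le t\mid\mathcal G)-\Phi(t)|\le\varepsilon/4+\alpha/\varepsilon+2r+4\sqrt\beta .$$
Let $\varepsilon\to2\sqrt\alpha$. ∎

## 4. One-sided chaining

In the next lemma, the last hypothesis holds automatically when $f\le0$.

**Lemma 4.** *Let $\delta,s>0$, and let $\mathcal F$ be a finite class with envelope $2H$ and $1+|\mathcal F|\le e^{s^2}$. Suppose that every $f\in\mathcal F$ satisfies $\|f\|_n\le\delta$ and $f\le(\delta/s)\sqrt{n/D}$. Then*
$$M(\mathcal F):=1_{\Omega_n}\max_{f\in\mathcal F}(\mathbb G_nf)^+\qquad\text{satisfies}\qquad EM(\mathcal F)\le2\sqrt D\,\delta s .$$

*Proof.* Put $\lambda=s/(\delta\sqrt D)$. For $f\in\mathcal F$ let $g=D\lambda f/\sqrt n$, so that $g\le1$. Since $e^x\le1+x+x^2$ for all $x\le1$, the $\mathcal L_i$-measurable variables
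$$\xi_i=\exp\big(g(Y_i)-\pi_ig-\pi_ig^2\big)$$
satisfy $E_i\xi_i\le1$.

Color the vertices greedily with $D$ colors, so that distinct neighbors get different colors. For a color class $I$, identity (1) removes the factors one at a time and gives $E\prod_{i\in I}\xi_i\le1$. By Hölder's inequality over the colors,
$$E\exp\big(\lambda\mathbb G_nf-D\lambda^2Q_nf^2\big)=E\prod_i\xi_i^{1/D}\le1 .$$
On $\Omega_n$ we have $D\lambda^2Q_nf^2\le s^2$. Jensen's inequality now gives
$$e^{\lambda EM(\mathcal F)}\le1+\sum_{f\in\mathcal F}E\big[1_{\Omega_n}e^{\lambda\mathbb G_nf}\big]\le e^{2s^2}.\qquad∎$$

**Lemma 5.** *Fix an integer $q$ with $\limsup_nJ_n(2^{-q})<\infty$. Suppose that $D$ is bounded and that $\max_iH(Y_i)\le n^{1/3}$ on $\Omega_n$. For large $n$ there are a partition of $\mathcal H$ into at most $N_n(2^{-q})$ cells and a random variable $W\ge0$ such that*
$$EW\le32\sqrt D\,J_n(2^{-q}),$$
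*and $|\mathbb G_n(h-g)|\le W$ on $\Omega_n$ whenever $h,g$ lie in the same cell.*

*Proof.* For each $k\ge q$, cover $\mathcal H$ by $b_k=N_n(2^{-k})$ brackets of width at most $2^{-k}$, clipped to $[-H,H]$. Assign to each $h$ one bracket containing it at every level. The cells are determined by the assignment at level $q$.

Let $[l_k,u_k]$ be the intersection of the brackets assigned to $h$ at levels $q,\dots,k$. Then
$$l_q\le l_{q+1}\le\dots\le h\le\dots\le u_{q+1}\le u_q .$$

For $k>q$, let $\mathcal F_k$ consist of all increments $l_{k-1}-l_k$ and $u_k-u_{k-1}$, as $h$ varies. There are at most $2b_q\cdots b_k$ of them. They are **nonpositive** and have norm at most $2^{1-k}$. Put $M_k=M(\mathcal F_k)$ and $s_k=\sum_{j=q}^k\sqrt{1+\log b_j}$. Lemma 4 gives
$$EM_k\le4\sqrt D\,2^{-k}s_k .$$

On $\Omega_n$ we have $\mathbb G_n(l_p-h)\le\sqrt n\,Q_n(h-l_p)\le\sqrt n\,2^{-p}$, and likewise $\mathbb G_n(h-u_p)\le\sqrt n\,2^{-p}$. Telescope to level $p$ and let $p\to\infty$ with $n$ fixed. On $\Omega_n$ this gives
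$$\mathbb G_n(l_q-h)\le\sum_{k>q}M_k,\qquad \mathbb G_n(h-u_q)\le\sum_{k>q}M_k .\tag{2}$$

Let $\mathcal F_q$ consist of the functions $(u_q-l_q)\wedge2n^{1/3}$, and put $M_q=M(\mathcal F_q)$. On $\Omega_n$ this cutoff changes no observed value and can only lower the centering. Hence $\mathbb G_n(u_q-l_q)\le M_q$ there. Since $s_q\le2^qJ_n(2^{-q})$ stays bounded, Lemma 4 applies for large $n$ and gives $EM_q\le2\sqrt D\,2^{-q}s_q$.

If $h,g$ share a cell, then $h-g=(h-u_q)+(u_q-l_q)+(l_q-g)$. By (2) and symmetry in $h,g$, we may take $W=M_q+2\sum_{k>q}M_k$. Finally,
$$EW\le8\sqrt D\sum_{k\ge q}2^{-k}s_k=16\sqrt D\sum_{j\ge q}2^{-j}\sqrt{1+\log b_j}\le32\sqrt D\,J_n(2^{-q}).\qquad∎$$

## 5. Proof of Theorem 2

Fix $\eta>0$ and take $\Omega_n$ from (a). Note that (a) implies $\limsup_nN_n(\varepsilon)<\infty$ for every $\varepsilon>0$.

**Step 1: equicontinuity.** We have $P(\max_iH(Y_i)>n^{1/3})\le cn^{-1/3}$, and shrinking $\Omega_n$ can only decrease $J_n$. So we may assume that Lemma 5 applies for every large $q$.

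Let $\delta_n\downarrow0$. From each ordered pair of cells choose, if possible, one pair $(h',g')$ with $\rho(h'-g')<\delta_n$. On $\Omega_n$,
$$\sup_{\rho(h-g)<\delta_n}|\mathbb G_n(h-g)|\le2W+\sum_{\text{chosen pairs}}|\mathbb G_n(h'-g')| .$$
By (1), separated summands of $\mathbb G_nf$ are orthogonal, so $E(\mathbb G_nf)^2\le D\bar\rho_n(f)^2$. The last sum has a bounded number of terms, so by (d) it tends to $0$ in mean.

The outer probability that the supremum exceeds $\varepsilon$ therefore has upper limit at most
$$\eta+64\,\varepsilon^{-1}\limsup_n\sqrt D\,J_n(2^{-q}).$$
Letting $q\to\infty$ and then $\eta\to0$ proves (E).

**Step 2: total boundedness.** If $h,g$ share an $\varepsilon$-bracket, then
$$\bar\rho_n(h-g)^2\le\varepsilon^2+4E[1_{\Omega_n^c}Q_nH^2]\le\varepsilon^2+4\sqrt{cP(\Omega_n^c)} .$$
So a finite set whose squared $\rho$-distances all exceed $\varepsilon^2+4\sqrt{c\eta}$ has at most $\limsup_nN_n(\varepsilon)$ elements. As $\varepsilon$ and $\eta$ are arbitrary, $(\mathcal H,\rho)$ is totally bounded.

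**Step 3: finite-dimensional laws.** Let $f$ lie in the linear span of $\mathcal H$, and apply Lemma 3 to the summands of $S=\mathbb G_nf$. The moment condition and bounded degree give $E\alpha=O(n^{-1/2})$ and $E\beta=O(n^{-1})$.

By (b), $\sigma^2\to K(f,f)$ in probability, where $K$ is extended bilinearly and taken $\mathcal G$-measurable. Since $R(f)$ is a quadratic form in $f$, it is a fixed linear combination of terms $R(h+g)$ with $h,g\in\mathcal H$. Thus $r(f)\to0$ in probability by (c).

As in [Bo], use the test functions $e^{\mathrm itx}$. Lemma 3 shows that $\varphi(t)=E_{\mathcal G}e^{\mathrm itS}$ satisfies
$$|\varphi'(t)+\sigma^2t\varphi(t)|\le\gamma:=\alpha+r+2\sqrt\beta\qquad(0\le t\le1),$$
first for rational $t$ and then by continuity. Integrating the derivative of $e^{\sigma^2t^2/2}\varphi(t)$ gives $|\varphi(1)-e^{-\sigma^2/2}|\le\gamma$. Hence
$$E[1_Fe^{\mathrm i\mathbb G_nf}]\to E[1_Fe^{-K(f,f)/2}]\qquad(F\in\mathcal G).\tag{3}$$

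**Step 4: the limit.** Let $F\in\mathcal G$ have positive probability. Under $P(\cdot\mid F)$, property (E) persists, and the finite-dimensional laws converge by (3). Fact B gives a weak limit $\Lambda_F$ on $U_\rho$.

Take a countable dense set $\mathcal H_0\subset\mathcal H$. Restriction identifies $U_\rho$, with its Borel σ-field, with the measurable set of uniformly continuous elements of $\mathbb R^{\mathcal H_0}$. Let $\mathcal K(\omega)$ be the centered Gaussian law on $\mathbb R^{\mathcal H_0}$ with covariance $K(\omega)$.

By (3), $\Lambda_F=E[\mathcal K\mid F]$. Taking $F=\Omega$ shows that $\mathcal K(U_\rho)=1$ almost surely, and general $F$ gives stable convergence. Since (3) holds for every $f$ and $F$, the projection of $\mathcal K$ on any finite subset of $\mathcal H$ is almost surely Gaussian with covariance $K$.

**Independent $\mathcal M_i$.** Assume (a) with $\bar\rho_n$ in place of $\|\cdot\|_n$. Step 2 is then immediate, and only Step 1 needs a change.

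If $A,B$ are at $\sim$-distance at least $3$, then $\nu(A)$ and $\nu(B)$ are disjoint. Two uses of (1) give
$$E[UV]=E[(E_AU)(E_BV)]=EU\,EV.$$
So $(Y_i)$ and $(\pi_i)$ are both CND, with trivial σ-fields, for the graph joining vertices at distance at most $2$. Write
$$\mathbb G_nh=\frac1{\sqrt n}\sum_i\big(h(Y_i)-Eh(Y_i)\big)-\frac1{\sqrt n}\sum_i\big(\pi_ih-E\pi_ih\big).$$
Step 1 applies to the first process. It also applies to the second, since it never used that the observations are real. Passing from $h$ to the function $\pi\mapsto\pi h$ preserves brackets and, by Jensen's inequality, does not increase second or fourth moments. This proves (E). ∎

## 6. Directed systems

For directed $\nu$, CND is required in [LS] for sets that are separated in the underlying undirected graph $\Gamma$. Keep the directed meanings of $\nu(A)$, $E_A$ and $\pi_i$. Our proofs use only (1) and the symmetry of $\sim$. They therefore hold verbatim when $D$, $m$ and $R$ are computed from the following relations.

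- **Theorem 1.** Let $i\sim j$ mean $\Gamma$-distance at most $1$. The proof uses (1) only for variables measurable with respect to $\sigma(X_A)\vee\mathcal G$ and $\sigma(X_B)\vee\mathcal G$. For these it follows directly from the definition.
- **Theorem 2.** Let $i\sim j$ mean $\Gamma$-distance at most $2$. Then (1) follows from the definition applied to $A$ and $B\cup\nu(B)$.

## 7. Counterexamples to the printed statements

Below, $\epsilon_i$ and $\theta_n$ are independent fair signs. The graph is a path unless stated otherwise. If $\mathcal M_i=\sigma(\theta_n)$ in row $n$, then the field $\mathcal G=\bigcap_{n,i}\mathcal M_i$ of [LS] is trivial. Countable sample spaces are identified with subsets of $\mathbb R$.

**Example 1 (small average degree).** Take $X_i=\epsilon_i$, trivial σ-fields, and a graph with one edge. Then $d_{av}=2/n$ and the printed Berry–Esseen bound is $O(n^{-3/4})$. But $S$ has an atom of mass of order $n^{-1/2}$.

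**Example 2 (directed systems).** Let $n$ be even, $\nu(i)=\{i+1\}$ modulo $n$, and $\mathcal M_i=\sigma(\theta_n)$. With $B=(1+\theta_n)/2$, put $X_{2k-1}=\epsilon_k$ and $X_{2k}=-B\epsilon_k$.

The printed remainder sums only over $j\in\{i\}\cup\nu(i)$. It vanishes, because each pair $\{2k-1,2k\}$ contributes the constant $1+B-B$ before centering. Also $\sigma^2=n/4$, so the printed bound tends to $0$. But $P(S=0)\ge1/2$. Letting $\mathcal H$ consist of the identity function refutes the directed Donsker statement too.

**Example 3 (unconditional brackets).** Let $U$ be uniform on $(-1,1)$ and independent of the signs. Take $\mathcal M_i=\mathcal G=\sigma(U)$, $Y_i=U+\epsilon_i$, and $h_t=1_{(-\infty,t]}$ for $t\in\mathbb R$. Then
$$\mathbb G_nh_t=-\frac1{2\sqrt n}\Big(\sum_i\epsilon_i\Big)\,1\{U-1\le t<U+1\}.$$
Each $Y_i$ is uniform on $(-2,2)$, so $\bar\rho_n=\rho$ and the bracketing numbers are $O(\varepsilon^{-2})$. The conditional covariance does not depend on $n$, and $r\equiv0$. All printed hypotheses hold.

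But $\rho(h_s-h_t)^2\le|s-t|/4$, while $\mathbb G_n$ has a jump of order one at $U-1$. So (E) fails, and with it the conclusion. One gap in [LS] is in the proof of their Lemma 3.4, where an expected maximum of conditional variances is bounded as if it were a maximum of expectations.

**Example 4 (single functions in (c)).** Let $\mathcal M_i=\sigma(\theta_n)$ and $Y_i=(\epsilon_i,\theta_n\epsilon_i)$. Let $\mathcal H$ consist of the two coordinates $h_1,h_2$. Then $r(h_1)=r(h_2)=0$, $K$ is the identity matrix, and all printed hypotheses hold. The limit is $(Z,\theta Z)$ with $\theta$ an independent fair sign. It is not Gaussian, although $\mathcal G$ is trivial.

**Example 5 (merely bounded entropy integrals).** In row $n$, let the $Y_i$ be independent and uniform on $\{\pm1\}^{4^n}$, with trivial σ-fields. Let $h_{n,j}(y)=y_j/\sqrt n$ on the $n$th cube and $0$ elsewhere. Let $\mathcal H$ consist of all the $h_{n,j}$ together with $h_0(y)=y_1$, and take $H=1$.

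The $\bar\rho_n$-bracketing number is always at most $4^n+2$, and it is at most $2$ for $\varepsilon\ge2/\sqrt n$. So the entropy integrals are bounded. Conditions (b)–(d) hold, with $K(h_0,h_0)=1$ and with all the $h_{n,j}$ at mutual $\rho$-distance $0$.

With probability at least $1-e^{-2^n}$, some coordinate $j$ equals $+1$ in all $n$ observations. For $n>1$ we then have $\mathbb G_n(h_{n,j}-h_{1,1})=1$, so (E) fails.
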